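\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Collapsing in the hypersymplectic flow and extension assuming an $L^p$ bound on scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fine and Yao proved that the hypersymplectic flow on a compact 4-manifold continues while the scalar curvature of the associated $G_2$-structure is bounded. We show that a bound in $L^p$, for any $p>2$, is enough. So is the finiteness of any scale-invariant norm $L^q_tL^p_x$ with $q<\infty$. Nothing is assumed about Sobolev constants or volumes of balls. The main step, which needs no curvature hypothesis, shows that a singularity cannot be confined to a collapsed region. As an application, a flow which satisfies a uniform $L^p$ bound converges to a hyperk\"ahler triple.
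\end{abstract}

\section{Introduction}

A \emph{hypersymplectic structure} on an oriented 4-manifold $X$ consists of three closed 2-forms $\uo=(\omega_1,\omega_2,\omega_3)$ whose matrix of wedge products is everywhere positive definite. The equations
\[
\omega_i\wedge\omega_j=2Q_{ij}\,\mu,\qquad \det Q=1
\]
define a volume form $\mu$ and a matrix-valued function $Q$. There is a unique metric $g$ with volume form $\mu$ for which the $\omega_i$ are self-dual. When $Q$ is constant the forms are parallel, and we call the triple hyperk\"ahler.

Donaldson \cite{D1} conjectured that on a compact manifold every hypersymplectic structure can be deformed to a hyperk\"ahler one within its cohomology class. A proof has recently been announced \cite{OAI}; we make no use of it. Fine and Yao \cite{FY} proposed a canonical deformation, the \emph{hypersymplectic flow}
\[
\del_t\uo=\dd\ut,\qquad \ut=Q\,\dd^*(Q^{-1}\uo).
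\]
This is Bryant's Laplacian flow \cite{Br} for the closed $G_2$-structure $\dd t^{123}-\sum\dd t^i\wedge\omega_i$ on $X\times\mathbb T^3$. The scalar curvature of that structure is the function
\[
\RR=-\tfrac12|\ut|_Q^2=-\tfrac12Q^{ij}\langle\tau_i,\tau_j\rangle
\]
on $X$, which is minus the square of the norm of the torsion. The flow is known to exist for all time and to converge for certain symmetric data on $\mathbb T^4$ \cite{HWY,FHY}. For general data there is the following criterion.

\begin{theorem}[Fine--Yao \cite{FY,FY2}]\label{FY}
A hypersymplectic flow on a compact 4-manifold, defined on $[0,s)$ with $s<\infty$, extends beyond $s$ if $\RR$ is bounded, or more generally if $\int_0^s\sup_X|\RR|\,\dd t<\infty$.
\end{theorem}

Our main result replaces the supremum over $X$ by an integral. All norms are taken with the evolving metric.

\begin{theorem}\label{main}
Let $\uo(t)$ be a hypersymplectic flow on a compact 4-manifold $X$, defined on $[0,s)$ with $s<\infty$. The flow extends beyond $s$ if one of the following holds.
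\begin{enumerate}
\item For some $2<p\le\infty$, $\displaystyle\int_0^s\|\RR\|_{L^p(X)}^{p/(p-2)}\,\dd t<\infty$.
\item $\RR^2$ is uniformly integrable, that is, $\displaystyle\lim_{N\to\infty}\sup_t\int_{\{|\RR|>N\}}\RR^2\mu=0$.
\end{enumerate}
In particular it extends if $\|\RR\|_{L^p}$ is bounded for some $p>2$, or if $\int_0^s\int_X|\RR|^3\mu\,\dd t<\infty$.
\end{theorem}

The integrals in the first condition are invariant under parabolic rescaling, as is $\int\RR^2\mu$. The case $p=\infty$, in which the exponent is $1$, is Theorem~\ref{FY}. For comparison, Wang's criterion for the Ricci flow in terms of a space-time integral of scalar curvature \cite{W} also assumes a lower bound on Ricci curvature. The mixed-norm criteria of Li--Li--Zheng for the Laplacian flow \cite{LLZ} involve the Weyl tensor.

The difficulty is collapsing. Pointwise control of torsion gives lower bounds on volumes, through Chen's version \cite{Ch} of Perelman's theorem \cite{P}. It is also assumed in the pseudolocality theorem of He--Yan \cite{HY}. An integral bound, by contrast, says almost nothing about a region of very small volume. We deduce Theorem~\ref{main} from the next result, which has no curvature hypothesis.

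\begin{theorem}\label{conc}
Let $\uo(t)$ be a hypersymplectic flow on a compact 4-manifold, defined on $[0,s)$ with $s\le\infty$, along which $|\dd Q|$ is unbounded. Then there is $c>0$ such that for every sufficiently large $\lambda$ there are an open set $B\subset X$ and an interval $I\subset[0,s)$ of length $c\lambda^{-2}$ with
\[
|\RR|\ge c\lambda^2\ \text{ on }B\times I,\qquad \vol_{g(t)}B\ge c\lambda^{-4}\ \text{ for }t\in I.
\]
\end{theorem}

The same analysis applies at infinite time. Convergence was obtained in \cite{FY2} under further geometric bounds.

\begin{theorem}\label{conv}
Let $\uo(t)$ be a maximal hypersymplectic flow on a compact 4-manifold. Suppose that $\|\RR\|_{L^p}$ is uniformly bounded for some $p>2$, or just that $\RR^2$ is uniformly integrable. Then the flow exists for all time and converges smoothly to a hyperk\"ahler triple.
\end{theorem}

We do not know whether finite time singularities occur at all. Nor do we prove that a bound on $\|\RR\|_{L^2}$, without uniform integrability, is enough for extension.

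Here is an outline of the proof of Theorem~\ref{conc}. A maximum principle bounds $Q$. We rescale so that $\sup|\dd Q|=1$ and find a unit ball on which $Q$ oscillates by a definite amount. The task is to show that this ball is not collapsed.

A collapsed region is almost hyperk\"ahler at its own small scale, and the fixed cohomology class leaves only four local models. The region is therefore a circle bundle away from a bounded number of small caps. Integrating primitives of the $\omega_i$ around the circles gives flat coordinates on the base, defined on balls much larger than the scale of interest. In these coordinates the Dirichlet integral is comparable to the Euclidean one, and the volume density almost solves a linear elliptic equation. The method of De Giorgi and Moser then gives a Liouville theorem, which says that $Q$ is constant in any collapsed limit.

The maximum principles are proved in \S\ref{s:mp} and the local models are found in \S\ref{s:hk}. In \S\ref{s:thin} we describe collapsed regions at a fixed time, and in \S\ref{s:liou} we follow them in time and prove the Liouville theorem. The three theorems are deduced in \S\ref{s:end}.

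\section{Evolution equations and maximum principles}\label{s:mp}

We fix a flow $\uo(t)$, $t\in[0,s)$, on a compact connected $X$. Unless we say otherwise, $C$ and $c$ are positive constants depending only on $X$, the classes $[\omega_i]$ and the number $K$ of Proposition~\ref{mp}. We write $a\approx b$ for $cb\le a\le Cb$.

We recall from \cite[\S\S3--4]{FY} that
\begin{align}
(\del_t-\Delta)Q&=-\langle\dd Q,Q^{-1}\dd Q\rangle+\langle\ut,\ut\rangle-\tfrac13|\ut|^2_Q\,Q,\label{Qeq}\\
\del_tg&=-2\Ric+O(|\dd Q|^2),\qquad \del_t\mu=\tfrac13|\ut|_Q^2\,\mu.\label{geq}
\end{align}
Here $\Delta$ acts on each entry of $Q$, and the constant in $O(\cdot)$ depends on a bound for $\tr Q$. At a point where $Q$ is the identity, $\tau_i=\pm\sum_kE_k\,\dd Q_{ik}$, where the $E_k$ are anticommuting orthogonal complex structures. The volume of $X$ is at most $\frac16\sum\int\omega_i^2$.

We also use the local derivative estimates of Lotay--Wei \cite[\S4]{LW1}. By the identities of \cite[\S3]{FY} they take the following form when $Q$ is bounded. A bound for $|\dd Q|^2+|\nabla\dd Q|+|\Rm|$ on a backward parabolic neighbourhood gives bounds for all derivatives of $\Rm$, $Q$ and $\uo$ on a smaller one.

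\begin{proposition}\label{mp}
\leavevmode
\begin{enumerate}
\item For each $v\in\R^3$, $\max_XQ(v,v)$ is non-increasing. Hence $Q$ takes values in a compact set $\mathcal K=\{S>0:\det S=1,\ \tr S\le K\}$.
\item There are an integer $n$ and $c_0>0$ such that, for all $S\in\mathcal K$, the function $\psi_S=\tr\big((S^{-1}Q)^n\big)$ satisfies $(\del_t-\Delta)\psi_S\le-c_0|\dd Q|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The flow commutes with the action of $\mathrm{SL}(3,\R)$ on triples. Suppose first that $Q$ is the identity at the point in question. Since $\dd Q$ is symmetric and trace-free there, $\sum E_i\tau_i=0$. This gives $|\tau_1|^2\le2(|\tau_2|^2+|\tau_3|^2)$, and so $|\tau_1|^2-\frac13|\ut|^2\le\frac12|\tau_1|^2$. With $a_k=|\dd Q_{1k}|$, equation \eqref{Qeq} yields
\begin{equation}\label{Q11}
(\del_t-\Delta)Q_{11}\le\tfrac12(a_1+a_2+a_3)^2-(a_1^2+a_2^2+a_3^2)\le a_1(a_2+a_3).
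\end{equation}
At a spatial maximum of $Q(v,v)$ we may arrange that $Q$ is the identity and $v$ is a multiple of $e_1$. Then $a_1=0$, and part 1 follows.

For part 2 we may take $S$ to be the identity, at the cost of enlarging $K$. We may also take $Q=\mathrm{diag}(q_i)$ at the point. Put $a_{ij}=|\dd Q_{ij}|/\sqrt{q_iq_j}$. By \eqref{Q11}, $(\del_t-\Delta)Q_{ii}\le q_ia_{ii}\sum_{j\ne i}a_{ij}$. Therefore
\begin{align*}
\frac1n(\del_t-\Delta)\tr Q^n
&=\sum_iq_i^{n-1}(\del_t-\Delta)Q_{ii}-\sum_{i,j}\sum_{m=1}^{n-1}q_i^mq_j^{n-m}a_{ij}^2\\
&\le\sum_iq_i^n\Big(a_{ii}\sum_{j\ne i}a_{ij}-(n-1)a_{ii}^2-\sum_{j\ne i}\frac{q_j}{q_i}a_{ij}^2\Big).
\end{align*}
The ratios $q_j/q_i$ are bounded below, so each bracket is uniformly negative definite once $n$ is large.
\end{proof}

Note that $\psi_S\ge3$, with equality only where $Q=S$. The next lemma converts a large gradient into a large oscillation.

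\begin{lemma}\label{osc}
Consider a flow on $X\times[-1,0]$ with $Q\in\mathcal K$, $|\dd Q|\le1$ and $\max|\dd Q|=1$ at time $0$. Then at time $-1$ there is a unit ball on which the oscillation of $Q$ is at least $c$.
\end{lemma}

\begin{proof}
By \eqref{geq}, a solution $u$ of the heat equation satisfies $(\del_t-\Delta)|\dd u|^2\le C|\dd u|^2$. So Lipschitz constants grow by at most a bounded factor. The maximum principle for $(t-t')|\dd u|^2+Cu^2$ also gives $|\dd u(t)|\le C(t-t')^{-1/2}\max|u(t')|$.

Suppose that at time $-1$ the oscillation on every unit ball is at most $\delta$. Then each entry $Q_{ij}$ lies within $\delta$ of the $\delta$-Lipschitz function $\inf_y(Q_{ij}(y)+\delta\, d(\cdot,y))$. The right-hand side of \eqref{Qeq} is bounded by $C|\dd Q|$. So Duhamel's formula shows that $f(t)=\max|\dd Q(t)|$ obeys
\[
f(t)\le C\delta(t+1)^{-1/2}+C\int_{-1}^t(t-t')^{-1/2}f(t')\,\dd t'.
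\]
Substituting this inequality into itself and applying Gronwall's lemma gives $1=f(0)\le C\delta$.
\end{proof}

\section{Hyperk\"ahler limits}\label{s:hk}

The \emph{period} of a 2-cycle $Z$ is the vector $\int_Z\uo\in\R^3$. The following observation is taken from \cite[\S6]{FY}.

\begin{lemma}\label{period}
The non-zero periods of integral classes in $X$ with a given self-intersection are bounded away from zero.
\end{lemma}

\begin{proof}
By Bauer's theorem \cite{Ba}, $b_+(X)=3$, so the $[\omega_i]$ span a maximal positive subspace. Classes with given square and bounded period therefore lie in a bounded subset of the lattice.
\end{proof}

We have no bound on $\int|\Rm|^2$ along the flow. The next result takes its place. Ozuch \cite{O} has recently bounded the energy of complete Ricci-flat 4-manifolds in terms of $b_2$, including those which bubble off other manifolds. We give a proof of the exact statement we need, using the chopping technique of \cite{CG,CT}.

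\begin{proposition}\label{energy}
Let $M$ be a complete non-compact Ricci-flat 4-manifold, every compact domain of which embeds smoothly in $X$. Then $\int_M|\Rm|^2<\infty$.
\end{proposition}

\begin{proof}
Fix $p\in M$ and put $E(R)=\int_{B(p,R)}|\Rm|^2$. For $R\le R_1<R_2\le2R$ and $d=R_2-R_1$, we will show that
\begin{equation}\label{Eit}
E(R_1)\le C(R/d)^4\big(1+E(R_2)^{3/4}\big).
\end{equation}
The right-hand side is at most $\frac12E(R_2)+C(R/d)^{16}$. Iterating over radii increasing to $2R$, with gaps in a geometric progression of ratio close to $1$, then gives $E(R)\le C$.

\emph{A covering.} By Cheeger--Tian \cite[Theorem 0.8]{CT} there is $\epsilon_1>0$ such that $\int_{B(x,r)}|\Rm|^2\le\epsilon_1$ implies $|\Rm|\le Cr^{-2}$ on $B(x,r/2)$. This requires no lower bound on volume. Let $r(x)$ be the largest such radius not exceeding $d/10$. It is a 1-Lipschitz function of $x$.

Cover $M$ by balls $B_j=B(x_j,r_j)$, where $r_j=c\,r(x_j)$ and the $\frac13B_j$ are disjoint. For small $c$, the metric on $100B_j$, pulled back by the exponential map, has all derivatives bounded at scale $r_j$. By Bishop--Gromov, the $10B_j$ have bounded overlap.

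Consider those $j$ for which $2B_j$ meets the middle third of the annulus between $R_1$ and $R_2$. At most $C(R/b)^4$ of them have $r_j\in[b,2b]$. Of these, at most $CE(R_2)$ have $r(x_j)<d/10$, since each such $B(x_j,r(x_j))$ carries energy $\epsilon_1$. Summing over dyadic $b$ gives
\[
\sum r_j\le Cd(R/d)^4+CR\,E(R_2)^{3/4}.
\]
By averaging, some sphere about $p$ in the middle third meets only $N$ of the balls $2B_j$, where $N$ is bounded by the right-hand side of \eqref{Eit}.

\emph{A good cut.} Take a partition of unity $\chi_j$ subordinate to the $2B_j$, with derivatives bounded at scale $r_j$. Put $f=\sum\pm\chi_j$, with a plus sign when $x_j$ is inside the sphere. Then $f=\pm1$ away from our $N$ balls.

Sort these balls into boundedly many families, in each of which the $4B_j$ are disjoint, and treat the families in turn. For each ball, add to $f$ a multiple $a_j$ of a bump function equal to $1$ on $3B_j$ and supported in $4B_j$. Given $\delta>0$, there is $\delta'>0$ such that some $|a_j|\le\delta$ makes $|f|+r_j|\dd f|\ge\delta'$ on $3B_j$. This follows from Sard's theorem in the exponential chart and the compactness of the set of functions with given derivative bounds. Taking each $\delta$ small compared with the previous $\delta'$, we achieve $|f|+r_j|\dd f|\ge c$ on all $N$ balls.

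Now $\Omega=\{f\ge0\}$ is a compact domain containing $B(p,R_1)$. Its boundary $\Sigma$ has second fundamental form at most $C/r_j$ in $3B_j$. It is covered by at most $CN$ intrinsic balls $D_i$, of radii comparable to the corresponding $r_j$ and with bounded overlap. The boundary term in the Chern--Gauss--Bonnet formula is therefore $O(N)$, and $E(R_1)\le32\pi^2\chi(\Omega)+CN$.

\emph{Topology.} The Mayer--Vietoris sequence in $X$ and Poincar\'e duality on $\Sigma$ give
\[
\chi(\Omega)\le b_0(\Omega)+b_2(\Omega)\le b_0(\Sigma)+b_1(\Sigma)+b_2(X).
\]
The group $H_1(\Sigma)$ is generated by loops contained in the balls $10D_i$, together with the cycles of the graph joining centres of intersecting $D_i$. The graph has at most $CN$ edges. The sectional curvature of $\Sigma$ is bounded at the scale of $D_i$, so by Gromov's short basis argument \cite{G} the loops in $10D_i$ span a subspace of bounded dimension. Thus $b_0(\Sigma)+b_1(\Sigma)\le CN$, which proves \eqref{Eit}.
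\end{proof}

\begin{corollary}\label{models}
Let $M$ be a complete hyperk\"ahler manifold which is a smooth pointed limit of triples $\lambda_k^2\,\uo(t_k)$ with $\lambda_k\to\infty$. Then $M$ is $\R^4$, $\R^3\times S^1$, the Taub--NUT manifold, the Atiyah--Hitchin manifold or its double cover.
\end{corollary}

\begin{proof}
A cycle in $M$ gives cycles in $X$ of fixed self-intersection whose periods tend to zero. By Lemma~\ref{period}, all periods of $M$ vanish. In particular $M$ is not compact.

If $M$ is flat, it is a quotient of $\R^4$ by translations, since a non-trivial element of $\mathrm{SU}(2)$ does not have $1$ as an eigenvalue. Two independent translations would give a torus with non-zero period. So $M$ is $\R^4$ or $\R^3\times S^1$.

If $M$ is not flat, it has finite energy by Proposition~\ref{energy}. By Sun--Zhang \cite[Theorem 1.2]{SZ}, it is then asymptotic to a model end of type ALE, ALF, ALG, ALG$^*$, ALH or ALH$^*$. Each of the last four contains holomorphic tori of constant area which run off to infinity, and so has a non-zero period. A non-flat ALE space contains a holomorphic sphere \cite{Kr}.

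An ALF space has type $A_k$ or $D_k$ with $k\ge0$. By \cite{M,CC} it is determined by its type, its periods and the length of its circle at infinity, and every class of square $-2$ has non-zero period. Such classes exist except for $A_0$, $D_0$ and $D_1$, where zero periods give the three remaining spaces in the statement.
\end{proof}

A \emph{model} is one of these spaces other than $\R^4$, at any scale, with a parallel triple whose matrix $Q$ lies in $\mathcal K$. The end of a non-flat model is a circle bundle over the exterior of a ball, in $\R^3$ for Taub--NUT and in $\R^3/\pm1$ otherwise. Along the end the geometry converges smoothly to that of $\R^3\times S^1$.

\section{The structure of collapsed regions}\label{s:thin}

\subsection{Statement}

A \emph{rescaled flow} is one of the form $\lambda^2\uo(t_0+\lambda^{-2}t)$, for $-\lambda^2t_0\le t\le0$, where $\lambda\ge\max_{X\times[0,t_0]}|\dd Q|$. Along it $|\dd Q|\le1$.

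Define $\rho(x,t)$ to be the largest $r\le1$ such that, on $B_{g(t)}(x,r)$, we have $|\Rm|+|\nabla\dd Q|\le r^{-2}$ and the injectivity radius is at least $r$. This function is continuous, and 1-Lipschitz in $x$. If $\lambda$ is large then $\rho=1$ for a time of order $\lambda^2$ after the start. So points with $\rho<1$ have a long past.

On a model we define $\rho$ without the restriction $r\le1$. It is then everywhere comparable to the length of the circle at infinity. A point $(x,t)$ is \emph{$\epsilon$-modelled} if $(X,\rho(x,t)^{-2}\uo(t),x)$ is within $\epsilon$, in $C^{[1/\epsilon]}$ on the ball of radius $1/\epsilon$, of a pointed model with $\rho=1$ at its base point.

\begin{theorem}\label{canon}
For every $\epsilon>0$ there are $\rho_0>0$ and $\lambda_0$ such that, in every rescaled flow with $\lambda\ge\lambda_0$,
\begin{equation}\tag{H}
\text{each point with $\rho\le\rho_0$ is $\epsilon$-modelled.}
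\end{equation}
\end{theorem}

The proof is an induction on the scale, modelled on \cite[\S12]{P}. Until its last paragraph we assume (H), with $\epsilon$ and $\rho_0$ small and $\lambda$ large, and derive estimates whose constants do not depend on $\rho_0$.

\subsection{Action coordinates}

For a triple with an exact circle symmetry, the moment maps give flat coordinates on the quotient, in which a linear equation holds \cite{D2}. The flat structure also appears in the collapsed hyperk\"ahler limits of \cite{SZ}. Here is an approximate version, at a fixed time.

\begin{proposition}\label{action}
Suppose $\rho(y)\le c\rho_0$. There are a group $\Gamma\subset\{\pm1\}$, a neighbourhood $U$ of $y$, and a proper Lipschitz map $F$ from $U$ onto the ball of radius $c\rho_0^2$ about $F(y)$ in $\R^3/\Gamma$. On this ball there are a positive function $V$ and a function $\bar Q$ with values in the convex hull of $\mathcal K$, which we lift to $\R^3$. They have the following properties.
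\begin{enumerate}
\item $|\dd F|\le C\rho$, \ $V\circ F\approx\rho^{-2}$, \ $|\bar Q\circ F-Q|\le C\rho$ \ and \ $|\nabla\bar Q|\le CV^{1/2}$.
\item Outside at most $C$ caps, each of diameter at most $C\rho$, the map $F$ is a circle bundle which stretches horizontal vectors by a factor $\approx\rho$. There $F_*\mu=V\dd x$ and $F_*(Q\mu)=V\bar Q\,\dd x$.
\item $V(z')^{-1}\le C(V(z)^{-1}+|z-z'|)$. Given $L$, if $\epsilon$ is small enough then $V\approx V(z)$ on $B(z,L/V(z))$, with constants independent of $L$.
\item If $\varphi$ is supported in a ball of radius $a$ in the domain and $|\nabla^3\varphi|\le1/a$, then
\begin{equation}\label{adj}
\Big|\int V\bar Q_{ij}\,\del_i\del_j\varphi\,\dd x\Big|\le Ca^2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Tubes and caps.} Let $S^1=\R/\Z$. A \emph{$\delta$-tube} of width $\ell$, centred at $x$, is an embedding of $B_{100}\times S^1$ which takes $(0,0)$ to $x$ and pulls $\ell^{-2}\uo$ back to within $\delta$, in $C^{10}$, of a model triple on $\R^3\times S^1$. For small $\delta$ we have $\ell\approx\rho$.

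Suppose the parts $B_{10}\times S^1$ of two $\delta$-tubes meet. Comparing injectivity radii shows that their widths are nearly equal. The transition map is an isometry between almost flat metrics, so its second derivative is $O(\delta)$. It is therefore within $O(\delta)$, in $C^8$, of a map $(u,\vartheta)\mapsto(Ou+b,\pm\vartheta+\vartheta_0)$ with $O$ orthogonal.

Fix a small $\delta_0$, independent of $\epsilon$. Let $u$ denote the projection on the end of a non-flat model, in units of the circle length. Choose $R$ so large that each point with $|u|\ge R$ is the centre of a $\delta_0/2$-tube whose circles are fibres of $u$.

Now take $\epsilon$ small in terms of $\delta_0$ and $R$. A modelled point which is not the centre of a $\delta_0$-tube lies in the image of the core $\{|u|\le R\}$ of a non-flat model. Any other such point lies in the same core or is at distance at least $\rho/2\epsilon$. So these points are covered by well separated images of sets $\{|u|\le3R\}$, which we call \emph{caps}.

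Cover the rest of $\{\rho\le\rho_0\}$, and the collars $\{3R\le|u|\le5R\}$, by the parts $B_3\times S^1$ of $\delta_0$-tubes with bounded overlap. At centres with $|u|\le5R$ use the tubes of the model. At other centres use a tube whose accuracy $\delta$ is within $\rho$ of the best possible.

\emph{The fibration.} On the $a$th tube write $\uo=\dd\underline\alpha^a$. The \emph{action} of a loop homotopic to the circle is the integral of $\underline\alpha^a$ around it. Let $F_a(x)\in\R^3$ be the action of the circle of the tube through $x$. Then $\dd F_a$ is the average of $-\iota_{\del_\vartheta}\uo$, so $F_a$ is a submersion.

Where tubes meet, the two actions of a loop are related by a map $G_{ab}(z)=\pm z+c_{ab}$, independent of the loop. These maps form a cocycle. The two circles through a point are $O(\delta)$-close, so $F_a-G_{ab}F_b=O(\delta\ell^2)$, with corresponding bounds on derivatives.

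Take a partition of unity $\chi_b$ with derivatives bounded at scale $\rho$. The maps $\sum_b\chi_bG_{ab}F_b$ are submersions close to $F_a$, and they transform exactly by the $G_{ab}$. Their fibres form a circle bundle, and are $O(\delta)$-close to the circles of the tubes. Let $F$ be the action of these fibres. It gives the base a flat structure, with transition maps $z\mapsto\pm z+b$.

Near the boundary of a cap the fibres are those of $u$, and $F$ is a function of $u$ whose derivative is almost constant and invertible. In the Atiyah--Hitchin cases it is odd, after a translation. So it embeds the collar in $\R^3$ or $\R^3/\pm1$. Filling in the bounded side, we obtain a flat orbifold $N$. Extend $F$ over each cap to a Lipschitz map into its filling.

Define $V$ and $\bar Q$ outside the fillings by the formulae in part 2. In a filling put $V=\ell^{-2}$ and interpolate $\bar Q$ to a constant. Part 1 follows, since $|\dd Q|\le1$. Part 3 follows by lifting paths, because $\rho$ is 1-Lipschitz and is comparable throughout any model. The same reasoning shows that the ball of radius $c\rho_0^2$ about $F(y)$ is relatively compact in $N$.

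\emph{The shape of the ball.} Suppose a loop in $N$ has as its holonomy the translation by $b$. We can move the loop off the fillings. Its preimage is a torus of self-intersection zero, whose period is $\pm b$ by Stokes' theorem. Since $\lambda$ is large, Lemma~\ref{period} gives $b=0$ or $|b|\ge1$.

The exponential map at $F(y)$, on a Euclidean ball of radius $c\rho_0^2$, identifies points only by elements of the holonomy group. By what we have just shown, none of these is a non-trivial translation, and at most one is a point reflection. So the image is a ball in $\R^3/\Gamma$. In particular it has at most one cap of Atiyah--Hitchin type.

Given $m$ Taub--NUT caps in one component, join their fillings by a tree of arcs. Let $\Omega$ be the union of the caps with the preimage of a neighbourhood of the arcs. Then $\chi(\Omega)=m$, and $\del\Omega$ is a circle bundle over $S^2$. Mayer--Vietoris gives $m\le b_2(X)+2$. This completes part 2.

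\emph{The equation.} We may assume $\varphi$ is $\Gamma$-invariant. Let $\xi$ be the vector field, defined up to sign, which rotates each fibre at constant speed with period $1$, and let $e^{\vartheta\xi}$ be its flow. Let $\bar\omega_i$ be the average of $\omega_i$ under this flow. Then
\[
\iota_\xi\bar\omega_i=-\dd F_i,\qquad \omega_i=\bar\omega_i+\dd\beta_i,\qquad
\beta_i=\int_0^1(\vartheta-\tfrac12)\,(e^{\vartheta\xi})^*\iota_\xi\omega_i\,\dd\vartheta,
\]
and $|\beta_i|\le C\rho$. Choose a connection form $\Theta$ with $\rho|\Theta|+\rho^2|\dd\Theta|\le C$. Write $\varphi_i$ and $\varphi_{ij}$ for the derivatives of $\varphi$, composed with $F$. We have
\[
\varphi_{ij}\,\omega_i\wedge\omega_j=2\,\dd\big(\Theta\wedge(\varphi_i\bar\omega_i-\varphi\,\dd\Theta)\big)+\varphi_{ij}\,\dd\big(\beta_i\wedge(\omega_j+\bar\omega_j)\big).
\]
The first term is the usual primitive in the Duistermaat--Heckman formula \cite{DH}. To check that it equals $\varphi_{ij}\bar\omega_i\wedge\bar\omega_j$, contract with $\xi$: both give $-2\dd(\varphi_i\bar\omega_i)$.

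Integrate over the complement of the caps and apply Stokes' theorem. The interior term is at most $C\int|\nabla^3\varphi|\rho^2\mu\le Ca^2$. A cap of width $\ell$ contributes at most $C(a^2+a\ell^2+\ell^4)$, and so does its filling. This proves \eqref{adj}, unless the ball meets a filling with $\ell^2>a$. In that case $V\le C/a$ on the ball and \eqref{adj} is immediate.
\end{proof}

\subsection{Estimates for the volume density}

Up to its error term, \eqref{adj} says that $V$ is an adjoint solution of a uniformly elliptic operator. The first two estimates below are of the kind known for such solutions \cite{FS}. Put
\[
\mathcal V(z,a)=\int_{B(z,a)}V\,\dd x,\qquad \theta(z,a)=\mathcal V(z,a)/a.
\]
The quantity $\theta$ is the time scale of the heat equation on the ball.

\begin{lemma}\label{weight}
There is $\gamma>0$ such that the following hold whenever $B(z,Ca)$ is in the domain.
\begin{enumerate}
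\item $\mathcal V(z,2a)\le C\mathcal V(z,a)$.
\item $\theta(z,r)\le C(r/a)^\gamma\theta(z,a)$ for $r\le a$.
\item If $\theta(z,a)\le A$, then $V$ is comparable to $a^{-3}\mathcal V(z,a)$ on $B(z,a)$, with constants depending on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z=0$. If $aV(0)\le1$, all three statements follow from part 3 of Proposition~\ref{action}. Otherwise that part gives $V\ge c/a$ on the ball, so $a^2\le C\mathcal V(0,a)$. Write $\mathcal L=\bar Q_{ij}\del_i\del_j$.

For part 1 take $\varphi=a^2(1-|x|^2/16a^2)_+^m$ with $m$ large. Then $\mathcal L\varphi\ge0$ for $|x|\ge a$, $\mathcal L\varphi\ge c$ for $a\le|x|\le2a$, and $\mathcal L\varphi\ge-C$ everywhere. Now apply \eqref{adj}.

For part 2, if $\gamma$ is small then $f=(|x|^2+r^2)^{(1-\gamma)/2}$ satisfies $\mathcal Lf\ge c(|x|^2+r^2)^{-(1+\gamma)/2}$. Cut $f$ off at radius $a$ and split it into pieces at dyadic scales $b\in[r,a]$. In \eqref{adj} the piece at scale $b$ produces an error $Cb^{1-\gamma}$. Hence $r^{-1-\gamma}\mathcal V(0,r)\le Ca^{-1-\gamma}(\mathcal V(0,a)+a^2)$.

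For part 3 we first prove a mean value property:
\begin{equation}\label{mv}
\text{if $V\le b^{-2}$ on $B(w,b)$, then $V(w)\approx b^{-3}\mathcal V(w,b)$.}
\end{equation}
After a linear change of coordinates, $\bar Q(w)$ is the identity. Let $m(r)$ be the average of $V$ against a fixed radial bump function of unit mass at scale $r$ about $w$. The difference of the bump functions at scales $2r$ and $r$ is the Laplacian of a compactly supported function. Also $\bar Q$ oscillates by at most $Cr/b$ on the support. So \eqref{adj} and part 1 give
\[
|m(2r)-m(r)|\le C(r/b)\,m(r)+C/r.
\]
Iterate this from $r=L/V(w)$, where $m(r)\approx V(w)$, up to $r\approx cb$. The last terms sum to at most $CV(w)/L$. For $L$ large and $c$ small we obtain $m(cb)\approx V(w)$, and \eqref{mv} follows from part 1. If $L/V(w)\ge cb$ no iteration is needed. We now fix $L$, and require $\epsilon$ to be small accordingly.

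By parts 1 and 2 it suffices to prove part 3 for small $A$. Let $w$ nearly maximise $V(w)(3a-|w|)^2$ on $B(0,3a)$. If the value at $w$ is at least $\frac12$, then \eqref{mv} applies with $b=cV(w)^{-1/2}$ and gives $\theta(w,b)\ge c$. But $\theta(w,b)\le CA$ by parts 1 and 2, a contradiction. So $V\le a^{-2}$ on $B(0,2a)$. Now apply \eqref{mv} at each point of $B(0,a)$, and use part 1.
\end{proof}

\begin{corollary}\label{harnack}
If $\rho(y)\le c\rho_0$, then $\rho\approx\rho(y)$ on the geodesic ball $B(y,c\rho_0)$. Moreover, $\rho$ has a positive lower bound depending only on $\rho_0$ and an upper bound for the volume of $X$.
\end{corollary}

\begin{proof}
Let $z=F(y)$. Let $a$ be the first radius at which $\theta(z,a)=1$, or put $a=c\rho_0^2$ if that is smaller. By Lemma~\ref{weight}, $V\approx V(z)\approx\theta(z,a)/a^2$ on $B(z,a)$. So either $a\approx\rho(y)$ or $a=c\rho_0^2$, and in both cases $a\ge c\rho_0\rho(y)$. Since $|\dd F|\le C\rho(y)$ over $B(z,a)$, its preimage contains $B(y,c\rho_0)$. This proves the first claim.

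If $a=c\rho_0^2$ then $V(z)\le Ca^{-2}$, which bounds $\rho(y)$ below. Otherwise part 2 of Lemma~\ref{weight} gives $1\le C(a/\rho_0^2)^\gamma\rho_0^{-2}\vol X$, which does the same.
\end{proof}

\subsection{Proof of Theorem~\ref{canon}}

\begin{lemma}\label{slow}
For $r\le\rho_0$, the function $\rho(x,\cdot)$ takes time at least $cr^2/\epsilon$ to pass between the values $r/2$ and $r$.
\end{lemma}

\begin{proof}
While $\rho(x,\cdot)$ lies in $[r/2,r]$, the point is $\epsilon$-modelled. Models are stationary, so at scale $r$ the speed $\del_t\uo$ is $O(\epsilon)$ in $C^{10}$ on $B(x,100r)$. The pointed models form a compact family up to scale, and $\rho$ depends continuously on the triple. So a definite change in $C^{10}$ is needed to change $\rho$ by a factor of two.
\end{proof}

These results give a compactness statement. Suppose $\rho(x,t)\ge\delta\rho_0$. By repeated use of Corollary~\ref{harnack}, $\rho\ge c(\delta,D)\rho_0$ on $B(x,D\rho_0)$. By Lemma~\ref{slow}, a similar bound holds there for a backward time $c(\delta,D)\rho_0^2$. The derivative estimates now show that:
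\begin{equation}\label{cpt}
\parbox{0.85\textwidth}{if $\rho(x,t)\ge\delta\rho_0$, then at scale $\rho_0$ the geometry is uniformly bounded, with all derivatives, on each bounded ball about $x$ for a definite backward time.}
\end{equation}

Suppose now that Theorem~\ref{canon} fails for some small $\epsilon$. Then there are rescaled flows with $\lambda_k\to\infty$, and points in them which are not $\epsilon$-modelled, with $\rho=\rho_k\to0$. Choose each such point so that $\rho_k$ is at most twice the infimum of $\rho$ over all such points in its flow. Then (H) holds with $\rho_0=\rho_k/3$.

By \eqref{cpt}, the time slices at scale $\rho_k$ have a subsequence converging smoothly to a complete limit. Since $|\dd Q|\le\rho_k$ at this scale, the limit is hyperk\"ahler. It has $\rho=1$ at the base point, so it is not $\R^4$. By Corollary~\ref{models} it is a model, which is a contradiction. \qed

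\section{A Liouville theorem for collapsed limits}\label{s:liou}

The goal of this section is the following result.

\begin{theorem}\label{flat}
Consider rescaled flows with $\lambda_k\to\infty$, and points $y_k$ with $\ell_k=\rho(y_k,0)\to0$. Then at time $0$ the oscillation of $Q$ on $B(y_k,1)$ tends to zero.
\end{theorem}

Fix $\epsilon$ and $\rho_0$ for which the results of \S\ref{s:thin} hold. We write $\ell$ for $\ell_k$ and pass to subsequences freely. Terms $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$, and may depend on the bounded region under consideration. The constants $C$ and $c$ do not.

\subsection{Action coordinates at different times}

Take any sequence of points with $\rho\to0$. By Theorem~\ref{canon} and Lemma~\ref{slow}, applied with smaller and smaller $\epsilon$, the flows at scale $\rho$ subconverge to a stationary model on $(-\infty,0]$. At this scale, $(Q-\mathrm{const})/\rho$ has gradient at most $1$. By \eqref{Qeq} it solves the heat equation up to a term $O(\rho)$ which is quadratic in its gradient. Parabolic estimates give
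\begin{equation}\label{dj}
\rho^j|\nabla^j\dd Q|\le C_j.
\end{equation}
If the model is flat, the limit is an ancient solution of the heat equation on $\R^3\times S^1$ with bounded gradient, so it is affine. In that case the left-hand side of \eqref{dj} tends to zero for $j\ge1$.

\begin{lemma}\label{step}
There are time steps $h=h_k$, with $\ell^2\le h=o(\ell)$, with the following property. Let $F$ be action coordinates at time $t$, and suppose that $\rho/\ell$ is bounded above and below over a ball of radius $A\ell$. Then action coordinates $F'$ at time $t-h$ can be chosen, with values in the same $\R^3/\Gamma$, so that over the concentric ball of half the radius
\begin{equation}\label{move}
F(x)-F'(x)=\int_{t-h}^t\Big(\int_{\sigma_x}\ut\Big)\dd t'+o(h\ell)
\end{equation}
outside a set of volume $O(\ell^3)$. Here $\sigma_x$ is the fibre of $F$ through $x$. On the exceptional set $F-F'=O(\ell^{5/3})$.
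\end{lemma}

\begin{proof}
Consider the points with $\rho\le\ell^{1/2}$ whose distance from the caps is at least $\ell^{-1/4}\rho$. Along any sequence of such points the limiting model is flat, since a non-flat one would place a cap within distance $O(\rho)$. So all these points are centres of $\delta_k$-tubes, for some $\delta_k\to0$. We may assume $\delta_k\ge\ell^{1/2}$. Put $h=\ell\sqrt{\delta_k}$.

Remove the preimages of boundedly many disjoint balls of radius $O(\ell^{5/3})$, chosen to contain all points within distance $\ell^{2/3}$ of the caps. The removed set has volume $O(\ell^3)$. What remains is connected, and the tubes used there to define $F$ have accuracy $O(\delta_k)$.

By \eqref{dj}, $\del_t\uo=O(1/\ell)$ in the scale-invariant $C^{10}$ norm. So during the step the triple changes by $o(1)$. The limiting models in these tubes thus stay flat, and in fact $\del_t\uo=o(1/\ell)$ there. The tubes therefore still have accuracy $o(\sqrt{\delta_k})$ at time $t-h$. It follows that the fibres of $F$ and $F'$ through $x$ bound an annulus of area $o(\sqrt{\delta_k}\,\ell^2)=o(h\ell)$.

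Evolve the primitives on the tubes by $\del_t\underline\alpha^a=\ut$. The maps $G_{ab}$ do not change, so the two flat structures have the same holonomy and can be developed together. The action of $\sigma_x$ changes by the double integral in \eqref{move}, which proves the formula. The last claim holds because $F$ and $F'$ are $O(\ell)$-Lipschitz.
\end{proof}

Start with action coordinates about $y_k$ at time $0$. If an orbifold point lies within $O(\ell)$ of $F(y_k)$, take it as the origin. Otherwise take $F(y_k)$ as the origin, and regard $\Gamma$ as trivial. Use Lemma~\ref{step} to continue backwards through the times $-h,-2h,\dots$.

We rescale the coordinates to $x=F/\ell$, and put $V_k=\ell^2V$ and $\mu_k=\mu/\ell$. Outside the caps, $\mu_k$ pushes forward to $V_k\,\dd x$. Also $\theta$ is unchanged, $|\nabla\bar Q|\le CV_k^{1/2}$, and the radius of the domain tends to infinity.

\subsection{The limit}

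Let $\eta\in C_c^\infty(\R^3)$ be $\Gamma$-invariant. Define $\eta_k=\eta(F/\ell)$ at the times $-jh$, and interpolate linearly in between. Suppose for the moment that $V_k$ is bounded above and below on each fixed ball, over the time interval considered. By \eqref{move}, outside the exceptional set,
\begin{equation}\label{eta}
|\dd\eta_k|\le CV_k^{-1/2}|\nabla\eta|+o(1),\qquad
|\del_t\eta_k|\le CV_k^{-1/2}|\nabla\eta|\,\overline{|\dd Q|}+o(1),
\end{equation}
where the bar is the average over the fibre and the time step. The exceptional set contributes only $O(\ell^{2/3})$ to $\int|\del_t\eta_k|\,\mu_k$.

Let $\psi=\psi_S$. Let $\Phi$ be a convex $C^{1,1}$ function and $\Psi$ a continuous one, satisfying
\begin{equation}\label{Phi}
0\le\Phi\le\kappa_0\Phi',\qquad (\Phi')^2\le\Psi\,\Phi'',
\end{equation}
where $\kappa_0$ is a small constant. We evaluate these functions at $\psi$. By Proposition~\ref{mp} and \eqref{geq},
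\begin{multline*}
\frac{\dd}{\dd t}\int\eta_k^2\Phi\,\mu_k\le\int\eta_k^2\big(-c_0\Phi'|\dd Q|^2-\Phi''|\dd\psi|^2+C\Phi|\dd Q|^2\big)\mu_k\\
+2\int|\eta_k|\big(\Phi'|\dd\psi||\dd\eta_k|+\Phi|\del_t\eta_k|\big)\mu_k.
\end{multline*}
Apply \eqref{eta} and Cauchy--Schwarz to the last integral. The functions $\eta_k$ and $Q$ vary by $o(1)$ over a fibre and a time step. So after integrating in time we may replace $\overline{|\dd Q|}^2$ by $C|\dd Q|^2$. For $\kappa_0$ small, the terms $\Phi|\dd Q|^2$ are absorbed by the first term. In integrated form we obtain
\begin{equation}\label{Ek}
\frac{\dd}{\dd t}\int\eta_k^2\Phi\,\mu_k+c\int\eta_k^2\big(\Phi'|\dd Q|^2+\Phi''|\dd\psi|^2\big)\mu_k\le C\int(\Phi+\Psi)|\nabla\eta|^2\dd x+o(1).
\end{equation}

We now justify the bounds on $V_k$. At time $0$, Corollary~\ref{harnack} gives $V_k\approx1$ on a ball of fixed size about the image of $y_k$. By Lemma~\ref{weight}, $\theta(0,a)$ is bounded for each $a$, and is at least $ca^\gamma$ for large $a$.

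Let $\eta$ be a radial cut-off at scale $a$, and put $\mathcal M(t)=\int\eta_k^2\tr Q\,\mu_k$. As long as $\mathcal M(t)/\mathcal M(0)\in[\frac12,2]$, Lemma~\ref{weight} bounds $V_k$ above and below on each fixed ball. So the construction continues and \eqref{Ek} holds. Taking $\Phi(\psi)=e^{\psi/\kappa_0}$ gives
\[
\int_t^0\!\int\eta_k^2|\dd Q|^2\mu_k\le C(\mathcal M(t)+a|t|)+o(1).
\]
Since $\del_t(\tr Q\,\mu)=\dd\big(\sum\tau_i\wedge\omega_i\big)$, Stokes' theorem and \eqref{eta} then give
\[
|\mathcal M(t)-\mathcal M(0)|\le C\big((\mathcal M(t)+a|t|)\,a|t|\big)^{1/2}+o(1).
\]
Now $\mathcal M(0)\approx a\,\theta(0,a)$. So the ratio stays in $[\frac34,\frac54]$ for a time $T_a=c\,\theta(0,a)$, and $T_a\to\infty$ as $a\to\infty$. This proves the bounds on every compact subset of $\R^3\times(-\infty,0]$.

By \eqref{Qeq}, \eqref{geq} and \eqref{eta}, the integrals $\int\eta_k\mu_k$ and $\int\eta_kQ\mu_k$ are locally uniformly Lipschitz in time. The functions $\bar Q$ are locally uniformly Lipschitz in space. It follows that along a subsequence $V_k$ converges weakly at each time to a function $V$. Also $\bar Q$ converges locally uniformly to a continuous $\mathcal K$-valued function $Q_\infty$, which is locally Lipschitz in space. The limit has three properties.
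\begin{enumerate}
\item[(a)] At each time, $V$ satisfies parts 1 and 2 of Lemma~\ref{weight} on all balls in $\R^3$.
\item[(b)] $\int_{B_a}V(\cdot,t)\approx aT_a$ for $t\in[-T_a,0]$, where $T_a\to\infty$.
\item[(c)] For $\psi=\psi_S(Q_\infty)$, radial $\eta$, and $\Phi,\Psi$ satisfying \eqref{Phi} near the range of $\psi$,
\begin{equation}\label{E}
\frac{\dd}{\dd t}\int V\eta^2\Phi+c\int\eta^2\Phi''|\nabla\psi|^2\le C\int(\Phi+\Psi)|\nabla\eta|^2.
\end{equation}
\end{enumerate}
The integrals in \eqref{E} use Lebesgue measure. To obtain the gradient term, choose $f$ with $(f')^2=\Phi''$ and let $\bar f$ be the fibre average of $f(\psi)$. Outside the caps, $|\nabla\bar f|^2$ is at most $CV_k$ times the fibre average of $|\dd f(\psi)|^2$. The caps are negligible, and the Dirichlet integral is lower semicontinuous.

\subsection{The limit is constant}

We begin with two inequalities for the weight. On a ball $B$ of radius $r$, let $f_B$ be the Lebesgue mean of $f$. Then
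\begin{equation}\label{poin}
\int_BV|f-f_B|^2\le\frac Cr\Big(\int_BV\Big)\int_B|\nabla f|^2.
\end{equation}
Indeed $|f(x)-f_B|\le C\int_B|\nabla f(w)||x-w|^{-2}\dd w$. By Cauchy--Schwarz, the square of this is at most $Cr^{\gamma/2}\int_B|\nabla f|^2|x-w|^{-1-\gamma/2}\dd w$. Finally (a) gives $\int_BV|x-w|^{-1-\gamma/2}\dd x\le Cr^{-1-\gamma/2}\int_BV$.

Next suppose $\int_{B_1}V\approx1$. By (a), balls of radius $r\le1$ in $B_4$ have weight between $cr^N$ and $Cr^{1+\gamma}$, for some $N$. Apply \eqref{poin} and the usual Poincar\'e inequality on a cover by such balls. For $f$ supported in $B_1$ this gives
\[
\int(1+V)f^2\le Cr^\gamma\int|\nabla f|^2+Cr^{-2N}\Big(\int V|f|\Big)^2.
\]
Since $(\int V|f|)^2\le C\int|\nabla f|^2$, we may optimise in $r$. For some $\nu\in(0,1)$ we get
\begin{equation}\label{nash}
\int(1+V)f^2\le C\Big(\int|\nabla f|^2\Big)^{1-\nu}\Big(\int V|f|\Big)^{2\nu}.
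\end{equation}

\begin{proposition}\label{dg}
Let $\psi=\psi_S(Q_\infty)$, let $M$ be its supremum over $\R^3\times(-\infty,0]$, and let $\kappa>0$. Then the proportion of $B_a\times[-T_a,-T_a/2]$ on which $\psi\le M-\kappa$ tends to zero as $a\to\infty$.
\end{proposition}

\begin{proof}
We may assume $\kappa\le\kappa_0/2$. Suppose the proportion is at least $\alpha>0$ for arbitrarily large $a$. Rescale space, time and $V$ so that $a=1$ and $T_a=1$. This preserves (a) and (c), and by (b) we have $\int_{B_1}V\approx1$ for $t\in[-1,0]$. In what follows $C$ may depend on $\alpha$.

Let $\zeta$ be smooth and concave, with $\zeta(u)=2u$ near $0$ and $\zeta(u)=1$ for $u\ge1$. For small $\delta$ put
\[
G=-\log\zeta\big(\delta+(M-\psi)/\kappa\big),\qquad \Lambda=\log(1/\delta).
\]
As a function of $\psi$, $G$ is non-decreasing and satisfies $G''\ge(G')^2$. It lies between $0$ and $\Lambda$, and vanishes for $\psi\le M-\kappa$. So \eqref{Phi} holds for $\Phi=G$ with $\Psi=1$. It also holds for $\Phi=(G-m)_+^2$ with $\Psi=2\Phi$, when $m\ge0$.

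\emph{An $L^2$ bound.} Put $D(t)=\int_{B_2}|\nabla G|^2$. Taking $\Phi=G$ in \eqref{E} gives $\int_{-1}^0D\le C\Lambda$. Now let $\eta$ be supported in $B_2$ and equal to $1$ on $B_1$, and put $W(t)=\int V\eta^2G$. By \eqref{poin}, $\int_{B_2}G\le C(W+\sqrt D)$. So \eqref{E} gives $W'\le C(1+W+\sqrt D)$.

There is a time in $[-1,-\frac12]$ at which $D\le C\Lambda$ and $G$ vanishes on a proportion at least $\alpha/2$ of $B_1$. At this time the Poincar\'e inequalities give $W\le C\sqrt\Lambda$. By Gronwall's lemma a bound of the same form holds on $[-\frac12,0]$. Hence
\[
U_0:=\int_{-1/2}^0\int_{B_1}(1+V)G^2\le C\Lambda.
\]

\emph{An $L^\infty$ bound.} Put $r_j=\frac12+2^{-j-1}$, $t_j=-\frac14-2^{-j-2}$ and $m_j=m(1-2^{-j})$, and define
\[
U_j=\int_{t_j}^0\int_{B_{r_j}}(1+V)(G-m_j)_+^2.
\]
Let $B'$ be the ball of radius $\frac12(r_j+r_{j+1})$. By \eqref{E} with a cut-off in time,
\[
\sup_{t\ge t_{j+1}}\int_{B'}V(G-m_j)_+^2+\int_{t_{j+1}}^0\int_{B'}|\nabla(G-m_j)_+|^2\le C^{j+1}U_j.
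\]
Apply \eqref{nash} to $f=\eta\,(G-m_{j+1})_+$, where $\eta$ is supported in $B'$ and equals $1$ on $B_{r_{j+1}}$. We have $(G-m_{j+1})_+\le2^{j+1}m^{-1}(G-m_j)_+^2$, so $\int V|f|\le C^{j+1}U_j/m$ at each time. Therefore
\[
U_{j+1}\le C^{j+1}m^{-2\nu}U_j^{1+\nu}.
\]
It follows that $U_j\to0$ if $m^2\ge CU_0$. Thus $G\le C\sqrt\Lambda$ on $B_{1/2}\times[-\frac14,0]$, with $C$ independent of $a$ and $\delta$.

Fix $\delta$ so small that $\Lambda-\log4>C\sqrt\Lambda$, and choose a point where $M-\psi\le\delta\kappa$. There $G\ge\Lambda-\log4$. For large $a$ the point lies in the last cylinder, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
We finish as in the Liouville theorem for harmonic maps into convex balls \cite{HJW}. By Proposition~\ref{dg}, for any finite set of matrices $S$ there are points at which all the functions $\psi_S(Q_\infty)$ are as close as we like to their suprema. By compactness of $\mathcal K$, there is $Q_*\in\mathcal K$ with $\psi_S(Q_*)=\sup\psi_S(Q_\infty)$ for every $S\in\mathcal K$. Taking $S=Q_*$ gives $\sup\psi_{Q_*}(Q_\infty)=3$. So $Q_\infty\equiv Q_*$.

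By Corollary~\ref{harnack}, $F/\ell$ maps $B(y_k,1)$ into a bounded set. So $Q\to Q_*$ uniformly on these balls. This applies to a subsequence of any subsequence, which proves the theorem.
\end{proof}

\section{The flow extends while the scalar curvature is bounded in $L^p$}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{conc}]
It suffices to show that every sequence $\lambda_k\to\infty$ has a subsequence for which the conclusion holds with some fixed $c$. Let $t_k$ be the first time at which $\max|\dd Q|=\lambda_k$, and form the rescaled flows ending at $t_k$.

By Lemma~\ref{osc}, at time $-1$ there are balls $B(y_k,1)$ on which $Q$ has oscillation at least $c$. Theorem~\ref{flat}, applied to the flows stopped at time $-1$, shows that $\rho(y_k,-1)$ is bounded away from zero. By \eqref{cpt}, a subsequence of these pointed time slices converges smoothly to a complete hypersymplectic manifold on which $Q$ is not constant.

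A complete torsion-free hypersymplectic structure is hyperk\"ahler \cite{FY2}. So $\RR\ne0$ at some point of the limit. By \eqref{cpt} again, $|\RR|$ is bounded below on a ball of definite volume near the corresponding points, for a definite time. Undoing the rescaling gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $|\dd Q|$ is bounded then so is $\RR$, and Theorem~\ref{FY} applies. Otherwise Theorem~\ref{conc} gives, for each large $\lambda$, an interval $I$ of length $c\lambda^{-2}$ on which
\[
\|\RR\|_{L^p}\ge c^{1+1/p}\lambda^{2-4/p},\qquad \int_{\{|\RR|\ge c\lambda^2\}}\RR^2\mu\ge c^3.
\]
The second inequality contradicts uniform integrability. The first shows that $\int_I\|\RR\|_{L^p}^{p/(p-2)}\dd t$ is bounded below independently of $\lambda$. Since the length of $I$ tends to zero, this function of time is not integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
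A uniform $L^p$ bound with $p>2$ implies uniform integrability. As in the previous proof, $|\dd Q|$ is then uniformly bounded and the flow exists for all time.

Rescale by one fixed large $\lambda$. The volume is bounded, so Theorem~\ref{canon} and Corollary~\ref{harnack} give a lower bound for $\rho$ which is independent of time. Hence the curvature and $Q$ are bounded with all their derivatives, and the injectivity radius is bounded below. With the volume bound, this also bounds the diameter.

By \eqref{geq}, $\int_0^\infty\int_X|\ut|_Q^2\,\mu\,\dd t<\infty$. So there are times $t_k\to\infty$ and diffeomorphisms $f_k$ such that $f_k^*\uo(t_k)$ converges smoothly to a torsion-free triple $\uo_\infty$, which is hyperk\"ahler.

The Hodge norm of $g(t)$ on $H^2(X,\R)$ is independent of $t$, since the self-dual harmonic forms are spanned by the $\omega_i$. The Hodge norms of the metrics $f_k^*g(t_k)$ converge. So the maps $f_k^*$ form a bounded set of automorphisms of the lattice, and we may assume that they are all equal. Then $f_k^*\uo(t_k)$ is cohomologous to $\uo_\infty$.

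Lotay--Wei \cite{LW2} proved that a Laplacian flow which starts sufficiently close to a torsion-free $G_2$-structure, in the same cohomology class, converges smoothly to a torsion-free structure. Applying this to $f_k^*\uo(t_k)$ for one large $k$ completes the proof.
\end{proof}

\end{document}
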